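\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\val}{\mathit{val}}

\title{The Double Oral Auction Finds Walrasian Prices\\ in Every Market for Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a double oral auction, traders who know only their own values call out bids and offers in no prescribed order. For one good, unit traders and no trading restrictions, a process of this kind is known to reach a Walrasian equilibrium quickly. Beyond that case such processes can cycle. We show that price discovery succeeds nevertheless, in every trading network with fully substitutable preferences. This model allows many goods, multi-unit traders and intermediaries. Suppose there are $m$ possible trades, the tick is $\eps$, and the opening quotes are at distance $R$ from equilibrium. For every order of recognition, after $O(m(R/\eps+m)\log m)$ rounds all quotes are within $2m\eps$ of one Walrasian price vector, and they stay there. If the efficient allocation beats every other by more than one tick per reallocated item, the auction stops at that allocation within $O(m^3)$ further rounds. This threshold is exact. Hence cycling is caused only by near ties, and a small random perturbation of values removes it for all orders at once. With a tick that is halved periodically, prices converge geometrically to exact Walrasian prices. Finally, we prove polynomial convergence under random recognition, and we determine the networks on which the convergence conjecture of Lock et al.\ holds.
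\end{abstract}

\section{Introduction}

In Chamberlin's classroom market, students bargained in pairs, and the prices they agreed on missed the competitive prediction~\cite{Chamberlin}. Smith kept the private values and changed the institution. His traders called out bids and offers in a double oral auction (DOA), and prices soon settled near the Walrasian level~\cite{Smith}. Friedman later conjectured that the DOA drives a learning process which brings traders of very different abilities to equilibrium~\cite{Friedman}.

Assadi, Khanna, Li and Vohra~\cite{AKLV} turned this conjecture into an algorithmic question. They asked for fast convergence of a process with four features.
\begin{enumerate}
\item \emph{Two-sided market:} Buyers and sellers both revise prices.
\item \emph{Private information:} A trader sees only his own values and the quotes made to him.
\item \emph{Strategic uncertainty:} A trader may choose among several reasonable actions.
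\item \emph{Arbitrary recognition:} The order in which traders speak is neither designed nor random.
\end{enumerate}
They gave such a process for a single good, when each trader wants to buy or sell one unit and every buyer can reach every seller. They also found an obstacle. If the trading graph is a cycle of length eight, a suitable order of recognition keeps their auction running forever.

The case for competitive markets, however, is mostly about coordinating \emph{many} prices. The standard model with many indivisible goods is the trading network of Hatfield et al.~\cite{HKNOW13}. It contains assignment markets, job markets~\cite{KC} and supply chains. Walrasian equilibria exist when preferences are fully substitutable, and may fail to exist otherwise. Lock et al.~\cite{Lock} proposed a simple rule for exchanging bids and offers in this model, and conjectured that it converges when traders speak in random order. Finster et al.~\cite{Finster} showed that even this can fail.

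These examples suggest that a two-sided auction with many goods needs someone to coordinate it. We show that it needs very little coordination. As long as no one is ignored forever, the order of recognition cannot keep \emph{prices} away from equilibrium. It can keep the \emph{allocation} from settling only when the efficient allocation is nearly tied with another.

\subsection{Our Results and Related Work}

We study the offer rule of~\cite{Lock} with two relaxations. The recognized trader is arbitrary, and he may carry out any part of his best response. Time is measured in \emph{rounds}, as is usual for asynchronous processes. A round ends once every quote has been revised or has, at some moment, needed no revision. Within a round, some traders may speak arbitrarily more often than others.

Let $m$ be the number of possible trades, $\eps$ the tick, and $R$ the distance from the opening quotes to the nearest Walrasian price vector. The following results hold for all fully substitutable preferences.
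\begin{itemize}
\item \emph{Prices always converge} (Theorem~\ref{thm:prices}). After $O(m(R/\eps+m)\log m)$ rounds, all quotes remain within $2m\eps$ of a fixed Walrasian price vector. For small ticks, the number of rounds is optimal up to the logarithm.
\item \emph{Only near ties cause cycles} (Theorem~\ref{thm:stop}). If the efficient allocation wins by more than $\eps$ per reallocated item, the auction stops there after $O(m^3)$ more rounds. No smaller margin suffices. Randomly perturbed markets have this margin with high probability already for polynomially small ticks (Corollary~\ref{cor:smooth}).
\item \emph{A shrinking tick gives exact equilibrium} (Theorem~\ref{thm:days}). If the tick is halved every $O(m^2\log m)$ rounds, prices converge geometrically to a Walrasian price vector. For integer values bounded by $W$, adding small fixed fees yields an efficient allocation in a number of rounds polynomial in $m$ and $\log W$.
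\item \emph{Random recognition resolves ties} (Theorems~\ref{thm:random} and~\ref{thm:char}). If traders are recognized at random and sometimes postpone a revision, every market stops in expected polynomial time. The original dynamic of~\cite{Lock} does so on every network without parallel trades. It stops almost surely for all preferences and opening quotes exactly when the network contains no cycle with every link doubled.
\end{itemize}

Our traders are myopic and break ties consistently. They quote separately on each trade, whereas a trader in~\cite{AKLV} has a single quote. Our theorems therefore do not contain the theorem of~\cite{AKLV} for complete graphs, which also bounds individual steps rather than rounds. Some notion of a round is unavoidable for Theorem~\ref{thm:prices}, since the auctioneer could attend forever to one cycling part of the market.

The closest work is~\cite{Lock,Finster}. Call a network $k$-sparse if each of its subgraphs with at least two agents has a cut of at most $k$ trades. Under random recognition, almost sure convergence was proved for $2$-sparse networks in~\cite{Lock} and for $3$-sparse networks in~\cite{Finster}. The latter paper gives a cycle with two agents and four trades, and also analyzes a stochastic process with central price clocks. To our knowledge, no convergence result for this offer rule was known on general networks, under either random or arbitrary recognition.

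Classical auctions avoid cycles by moving prices in one direction~\cite{KC,DGS}. Combined forward and reverse auctions control when the direction may change~\cite{Bertsekas}. Random coalition formation converges almost surely in very general job markets~\cite{FY17}. For the assignment game, Pradelski~\cite{Pradelski} obtains polynomial time using a random market condition shared by all traders. Leshno and Pradelski~\cite{LP} prove exponential lower bounds for memoryless dynamics, and polynomial bounds with memory for identical goods. For divisible goods, t\^atonnement is stable under gross substitutes~\cite{ABH}, and asynchronous rates are known under bounds on elasticities~\cite{CF}. Pennanen~\cite{Pennanen} studies the limit points of repeated double auctions for divisible goods.

Our proofs view a pending revision as a \emph{token}, positive or negative according to its direction. Tokens move through the network and may cancel, but their number never grows. Such counts are used in~\cite{AKLV,Finster}. With tokens of one sign, the process behaves like an abelian network~\cite{BL}. The difficulty is that tokens of opposite signs can undo each other's work forever. We show that whenever this starts to happen, two tokens could be cancelled by changing each quote by at most one tick. The paths that prove this are modeled on the last-exit trees of rotor walks~\cite{Holroyd}. It follows that every run stays close to a run that stops. To show that the real run stops as well, we follow the highest negative token. The role of a unique optimum, and of perturbation in securing one, has a precedent in belief propagation~\cite{BSS,GSW}.

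\medskip\noindent
{\bf Organization:} Section~\ref{sec:prelim} describes the market and its tokens. Section~\ref{sec:stable} relates stable states to Walrasian equilibria. Section~\ref{sec:cvg} defines the mechanism and proves the convergence theorems, and Section~\ref{sec:conc} lists open questions. The proofs of two supporting results are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\one_a$ for a unit vector, $\one$ for the all-ones vector, $\|\cdot\|$ for the maximum norm, and $p(X)$ for $\sum_{e\in X}p_e$. The symbol $0$ also denotes a null item of price zero. Adding it to a set or removing it has no effect.

\begin{definition}[Market]
A market has $n$ agents and a set $E$ of $m\ge2$ \emph{trades}. Each trade has a seller and a different agent as buyer, and $E_i$ is the set of trades involving agent $i$. Each trade has its own \emph{item}, which goes to the buyer if the trade is executed and stays with the seller otherwise. Agent $i$ has a valuation $\val_i:2^{E_i}\to\mathbb R\cup\{-\infty\}$ for the items he ends up with. An \emph{allocation} $\Pi=(\Pi_i)$ gives each item to one of its two parties. Its social welfare is $\SW(\Pi)=\sum_i\val_i(\Pi_i)$. We assume that some allocation has finite welfare.
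\end{definition}

For example, a seller with one unit and cost $c$ has value $0$ for keeping all his items, $-c$ for keeping all but one, and $-\infty$ otherwise.

\begin{definition}[Substitutes]
A valuation is \emph{fully substitutable} if, for all sets $X,Y$ of finite value and all $e\in X\setminus Y$, there is $f\in(Y\setminus X)\cup\{0\}$ with
\begin{equation}\label{eq:exchange}
\val_i(X)+\val_i(Y)\le\val_i(X-e+f)+\val_i(Y+e-f).
\end{equation}
\end{definition}

This property, $M^\natural$-concavity, is equivalent to the usual definition in terms of demand~\cite{FY03,HKNOW19}. All valuations below satisfy it. It holds for unit demand valuations. It is preserved by adding an additive function, and by summing valuations on disjoint sets of items.

\begin{definition}[Demand]
The utility of a set $X$ at prices $p$ is $\val_i(X)-p(X)$. A set is \emph{optimal} if it maximizes utility. Each agent breaks ties by a fixed additive \emph{score} that takes different values on different sets. His demand $D_i(p)$ is the set whose pair (utility, score) is lexicographically largest.
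\end{definition}

A seller's actual payoff differs from this utility by a term that does not depend on $X$. We need three standard properties of demand, proved in Appendix~\ref{app:demand}.

\begin{lemma}\label{lem:demand}
Let $p,p^*$ be real price vectors and let $\theta>0$.
\begin{enumerate}
\item[(i)] Either $D_i(p+\theta\one_e)=D_i(p)$, or $e\in D_i(p)$ and $D_i(p+\theta\one_e)=D_i(p)-e+f$ for some $f\in(E_i\setminus D_i(p))\cup\{0\}$.
\item[(ii)] $D_i(p+\theta\one)\subseteq D_i(p)$.
\item[(iii)] Suppose no entry of $p-p^*$ equals $\theta$, and let $B=\{e:p_e-p^*_e>\theta\}$. If $X$ is optimal at $p$ and $X^*$ is optimal at $p^*$, then $|X\cap B|\le|X^*\cap B|$.
\end{enumerate}
\end{lemma}

\begin{definition}[Market State]
Fix a tick $\eps>0$. A \emph{state} $y$ consists of $2m$ \emph{quotes}, a bid $b_e$ and an offer $s_e$ for each trade, all multiples of $\eps$. We write $y_{i,e}$ for the quote of agent $i$ on $e$, and $p^i_e$ for the quote of the other party. Agent $i$ \emph{wants} item $e$ if $e\in D_i(p^i)$. The state is \emph{tight} if $s_e-b_e\in\{0,\eps\}$ for all $e$. In a tight state, the buyer \emph{holds} item $e$ if $b_e=s_e$, and the seller holds it otherwise.
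\end{definition}

The distance from a state to a price vector $p$ is $\|y-p\|=\max_{i,e}|y_{i,e}-p_e|$.

\begin{definition}[Target]
The \emph{target} of the bid $b_e$ is $s_e$ if the buyer wants $e$, and $s_e-\eps$ otherwise. The target of the offer $s_e$ is $b_e+\eps$ if the seller wants $e$, and $b_e$ otherwise. The vector of all targets is $F(y)$. A state is \emph{stable} if $F(y)=y$.
\end{definition}

Thus an agent aims to match the other party on the trades he would like to execute, and to stay one tick away on the rest. This is the best response of~\cite{Lock}. An agent's targets do not depend on his own quotes. A stable state is tight, and in it every agent holds exactly his demand.

We use two conventions. First, proofs that concern a single tick measure money in ticks, so that $\eps=1$. Second, every market has a \emph{mirror image}: exchange the buyer and seller of each trade, replace $\val_i(X)$ by $\val_i(E_i\setminus X)$, and negate all scores, prices and quotes. This preserves~\eqref{eq:exchange}, complements demands and negates targets. So each statement about raising quotes has a mirror statement about lowering them.

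\begin{clm}\label{clm:F}
For every state $y$ and quote $a$, the vector $F(y+\one_a)-F(y)$ is either zero or $\one_c$, where $c$ is a quote of the other party to the trade of $a$. The map $F$ is monotone, and $\|F(y)-F(y')\|\le\|y-y'\|$.
\end{clm}
\begin{proof}
With brackets denoting indicators, $F(y)_{i,e}=p^i_e+[e\in D_i(p^i)]-[i\text{ is the buyer of }e]$. Lemma~\ref{lem:demand}(i) gives the first statement, and monotonicity follows. If $\|y-y'\|=r$, then $F(y')\le F(y+r\one)\le F(y)+r\one$ by Lemma~\ref{lem:demand}(ii). The same holds with $y$ and $y'$ exchanged.
\end{proof}

\begin{definition}[Tokens]
Let $\tau(y)=F(y)-y$. In a tight state, $\tau_{i,e}=1$ if $i$ wants $e$ and does not hold it, $\tau_{i,e}=-1$ if he holds $e$ and does not want it, and $\tau_{i,e}=0$ otherwise. In the first two cases the quote carries a \emph{positive} or a \emph{negative token}, respectively. A \emph{move} sets one such quote to its target.
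\end{definition}

A move keeps the state tight. By Claim~\ref{clm:F}, it has one of two effects. Either the number of tokens falls, or the token \emph{travels}, keeping its sign, to a previously token-free quote of the other party, while all other tokens stay in place. A raising move never creates a negative token, and a lowering move never creates a positive one.

\section{Stable States and Walrasian Equilibrium}\label{sec:stable}

A price vector $p$ \emph{supports} $\Pi$ if each $\Pi_i$ is optimal at $p$. It is \emph{Walrasian} if it supports some allocation. Hatfield et al.~\cite{HKNOW13} proved that every market with fully substitutable valuations has a Walrasian price vector.\footnote{They assume that executing no trade has finite welfare. This can be arranged by exchanging the buyer and seller of some trades while keeping the valuations of items, which does not affect the Walrasian prices.} Define
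\[
L(p)=p(E)+\sum_i\max_X\big(\val_i(X)-p(X)\big).
\]
Then $L(p)\ge\SW(\Pi)$, with equality exactly when $p$ supports $\Pi$. So the Walrasian price vectors are the minimizers of $L$. They form a closed set, and each of them supports every \emph{efficient} allocation, that is, every allocation of maximum welfare.

The next theorem says that stable states are the equilibria of the market, up to rounding. Bounds of this kind go back to~\cite{DGS}; see~\cite{Finster} for the link to Nash equilibrium. The proof is in Appendix~\ref{app:stable}.

\begin{theorem}\label{thm:stable}
Let $d(\Pi,\Pi')$ be the number of items that $\Pi$ and $\Pi'$ allocate differently.
\begin{enumerate}
\item[(i)] If $\Pi$ is the allocation held in a stable state, then $\SW(\Pi')\le\SW(\Pi)+\eps\,d(\Pi,\Pi')$ for all $\Pi'$.
\item[(ii)] Every Walrasian price vector is within $m\eps$ of a stable state.
\item[(iii)] Every stable state is within $m\eps$ of a Walrasian price vector.
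\end{enumerate}
\end{theorem}

\begin{definition}[Margin]
Let $\Pi^*$ be efficient. The \emph{margin} of the market is
\[
\gamma=\min_{\Pi\ne\Pi^*}\frac{\SW(\Pi^*)-\SW(\Pi)}{d(\Pi,\Pi^*)}.
\]
\end{definition}

The margin is positive exactly when the efficient allocation is unique. If $\gamma>\eps$, part (i) shows that every stable state has the allocation $\Pi^*$.

\section{Convergence to Equilibrium}\label{sec:cvg}

We first define the mechanism and show that its prices converge in every market. We then determine the margin that forces it to stop. The last two subsections treat a shrinking tick and random recognition.

\subsection{The Main Mechanism}

\begin{mechanism}\label{mech:main}
(with tick $\eps>0$ and any starting state)
\begin{itemize}
\item \textbf{Activity Rule:} An agent is active if one of his quotes is off target. The auction stops when no agent is active.
\item \textbf{Recognition:} The auctioneer recognizes any active agent.
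\item \textbf{Revision:} That agent picks any nonempty set of his off-target quotes. He moves each toward its target by any positive number of ticks, without passing the target.
\end{itemize}
\end{mechanism}

All these choices may be made by an adversary who knows the valuations and the history.

\begin{definition}[Round]
A run is divided into consecutive \emph{rounds}. A round ends as soon as every quote has been revised, or has been on target, at some moment since the round began.
\end{definition}

Let $R$ be the distance from the starting state to the nearest Walrasian price vector. A run that has stopped is regarded as staying in its final state.

\begin{clm}\label{clm:open}
The distance to any given stable state never increases. After at most $2R/\eps$ rounds the state is tight, and from then on every step is a sequence of moves.
\end{clm}
\begin{proof}
If $z$ is stable, then $\|F(y)-z\|\le\|y-z\|$, and a revised quote lies between its old value and its target. This proves the first statement. A quote on target forces $s_e-b_e\in\{0,1\}$. So if $s_e-b_e\notin\{0,1\}$, both quotes are off target, and any revision brings $s_e-b_e$ closer to $\{0,1\}$. Once there, it never leaves. Initially $|s_e-b_e|\le2R$. Finally, an agent's revisions do not affect his own targets, so they can be performed one at a time.
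\end{proof}

\subsection{Prices in General Markets}

Let $T(r)=\lceil 2r+2m+4m(r+2m)(1+\ln 2m)\rceil$.

\begin{theorem}\label{thm:prices}
For every market and every run of Mechanism~\ref{mech:main}, there are a stable state $z$ and a Walrasian price vector $p^*$ such that every state $y$ reached after $T(R/\eps)$ rounds satisfies
\[
\|y-z\|\le m\eps\qquad\text{and}\qquad\|y-p^*\|\le2m\eps .
\]
\end{theorem}

Call a tight state \emph{reducible} if some tight state within distance one of it has at least two fewer tokens. The proof rests on the following lemma.

\begin{lemma}\label{lem:reverse}
Let $x^0,\dots,x^N$ be tight states with the same number of tokens, each obtained from the previous one by a move. If some quote is both raised and lowered along the sequence, then one of these states is reducible.
\end{lemma}
\begin{proof}
In a state $x$, write $a\to c$ if $F(x-\one_a)=F(x)-\one_c$. Suppose $a_j\to c_j$ for $j=1,\dots,\ell$, where the $a_j$ are distinct and the $c_j$ are distinct. Then
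\begin{equation}\label{eq:add}
F\Big(x-\sum_j\one_{a_j}\Big)=F(x)-\sum_j\one_{c_j}.
\end{equation}
Indeed, the left side is at most the right side by monotonicity, and by Claim~\ref{clm:F} the sum of the entries of $F$ falls by at most $\ell$.

By mirror symmetry, assume that some quote is raised and later lowered. Let $P_s$ be the set of quotes raised in the first $s$ moves, and let $Q_s$ be the set of quotes with a positive token in $x^s$. Let $t$ be the first index such that a quote of $P_{t+1}$ carries a negative token in $x^{t+1}$. We prove the following by induction on $s\le t$.
\begin{quote}
In $x^s$, every $a\in P_s$ has a path of arrows to $Q_s$, possibly of length zero, whose vertices other than the last lie in $P_s$.
\end{quote}
The case $s=0$ is empty. Let $s<t$, $x=x^s$ and $x'=x^{s+1}$, and let the token travel from $q$ to $q'$.

Suppose the token is positive. Then $x'=x+\one_q$, $F(x')=F(x)+\one_{q'}$ and $Q_{s+1}=Q_s-q+q'$. In particular, $q\to q'$ in $x'$. If $a\to c$ in $x$, then
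\[
\big(F(x')-F(x'-\one_a)\big)+\big(F(x'-\one_a)-F(x-\one_a)\big)=\one_c+\one_{q'}.
\]
Each of the two differences is zero or a unit vector. Hence in $x'$ either $a\to c$ or $a\to q'$. We can therefore follow an old path until it ends or is diverted to $q'$. If it ends at $q$, we append the arrow $q\to q'$.

Suppose the token is negative. The sets $P_s$ and $Q_s$ do not change. By the choice of $t$, neither $q$ nor $q'$ is in $P_s$, and neither is in $Q_s$. For an arrow $a\to c$ on one of the paths, apply~\eqref{eq:add} to $a\to c$ and $q\to q'$. It shows that $a\to c$ still holds in $x'$. This completes the induction.

Now let $x=x^t$. The next move sends a negative token from some quote $a_0$ to some $a_1\in P_t$, so $a_0\to a_1$. Take a shortest path $a_1\to\dots\to a_\ell\in Q_t$ of the kind above. The quotes $a_0,\dots,a_\ell$ are distinct, and $a_1,\dots,a_{\ell-1}$ carry no token. By~\eqref{eq:add},
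\[
\tau(x-\one_{a_0}-\dots-\one_{a_{j-1}})=\tau(x)+\one_{a_0}-\one_{a_j}\qquad(1\le j\le\ell).
\]
So lowering $a_0,\dots,a_{\ell-1}$ in turn is a sequence of moves. It changes each quote by at most one and removes the tokens at $a_0$ and $a_\ell$. Hence $x$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
By Theorem~\ref{thm:stable}(ii) and Claim~\ref{clm:open}, the run stays within $R+m$ of some stable state $z^0$, and it is tight after at most $2R$ rounds. Consider it from then on.

Let $G_a$ be the map that sets quote $a$ to its target and leaves the other quotes alone. By Claim~\ref{clm:F}, $\|G_a(x)-G_a(y)\|\le\|x-y\|$. The run is a sequence of applications of these maps. Applying $G_a$ while $a$ is on target changes nothing. By inserting such applications, we may assume that every round contains every $G_a$.

We run a \emph{shadow} state $x$ alongside the real state $y$. It starts at $y$ and undergoes the same maps. In addition, at the start and after each map, it \emph{jumps} for as long as it is reducible. A jump replaces $x$ by a tight state within distance one that has at least two fewer tokens. The shadow starts with at most $2m$ tokens and never gains any, so it jumps at most $m$ times. Only jumps can increase $\|x-y\|$. Thus at all times
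\[
\|x-y\|\le m\qquad\text{and}\qquad\|x-z^0\|\le R+2m .
\]

Observe the shadow only after each batch of jumps, and consider the period in which it has exactly $k\ge1$ tokens. In this period it makes no jumps and is never reducible. By Lemma~\ref{lem:reverse}, each of its $2m$ quotes moves in only one direction. So it makes at most $4m(R+2m)$ moves. A token stays in place until its quote is moved, so every round contained in the period has at least $k$ moves of the shadow. There are therefore at most $4m(R+2m)/k$ such rounds. The number of tokens changes in at most $2m$ rounds.

Summing over $k\le2m$, the shadow has no tokens after $T(R)$ rounds in total. It is then a stable state $z$, and it never changes again. Theorem~\ref{thm:stable}(iii) provides $p^*$.
\end{proof}

\begin{clm}
For $\eps\le1/(6m)$, there are a market and a starting state from which every run needs $\Omega(mR/\eps)$ rounds to come within $2m\eps$ of Walrasian prices.
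\end{clm}
\begin{proof}
We do not rescale money here. One seller can supply $m-1$ units at no cost to $m$ buyers, each of whom values one unit at $1$. Every buyer is served in one efficient allocation and not in another, so the only Walrasian price vector is $\one$. Start with all quotes equal to $\eps$, so that $R=1-\eps$. There is a single token, because the seller wants to keep one item. Hence each round consists of one move. At least $2m(R/\eps-2m)$ moves are needed.
\end{proof}

\subsection{Markets with a Unique Efficient Allocation}

\begin{theorem}\label{thm:stop}
If the margin satisfies $\gamma>\eps$, then Mechanism~\ref{mech:main} stops within $T(R/\eps)+12m^3$ rounds, and its final allocation is efficient.
\end{theorem}

We first choose prices at which every agent strictly prefers his efficient set, in the spirit of the robust prices of~\cite{PW}. If $\gamma=\infty$, replace it by any finite number above $1$. Consider the valuations $\val_i(X)+\frac\gamma2|X\triangle\Pi^*_i|$, which are again fully substitutable. Under them an allocation $\Pi$ has welfare $\SW(\Pi)+\gamma\,d(\Pi,\Pi^*)$, so $\Pi^*$ is still efficient. Let $p^*$ support it in this modified market. Then for all $i$ and $Y\subseteq E_i$,
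\begin{equation}\label{eq:robust}
\val_i(Y)-p^*(Y)\le\val_i(\Pi^*_i)-p^*(\Pi_i^*)-\tfrac\gamma2|Y\triangle\Pi^*_i| .
\end{equation}

Fix $\delta$ with $1/2<\delta<\gamma/2$. In a tight state $y$, put $\Delta^i_e=p^i_e-p^*_e$. The \emph{level} of a token on the quote $(i,e)$ is $\Delta^i_e-\delta$ if $e\in\Pi^*_i$, and $\Delta^i_e+\delta$ otherwise. Passing to the mirror image negates levels. Define
\[
H(y)=\max\big(\{0\}\cup\{\text{levels of the negative tokens of }y\}\big).
\]

A token on a bid moves it between $s_e-1$ and $s_e$, and a token on an offer moves it between $b_e$ and $b_e+1$. So there are constants $c_a$, independent of the state, such that
\begin{equation}\label{eq:level}
\text{a token that would move quote $a$ between $h-1$ and $h$ has level $h+c_a$,}
\end{equation}
whatever its sign.

\begin{lemma}\label{lem:sep}
In every tight state $y$, every positive token has level strictly less than $H(y)$.
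\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:want}
\Delta^i_e+\delta<H(y)\quad\text{whenever $i$ wants an item $e\notin\Pi^*_i$.}
\end{equation}
It suffices to treat such a pair $(i,e)$ with $\Delta^i_e$ largest. Apply~\eqref{eq:exchange} to $X=D_i(p^i)$, $Y=\Pi_i^*$ and $e$, obtaining $f$. Since $X$ is optimal, $\val_i(X-e+f)-\val_i(X)\le p^i_f-p^i_e$. Combine this with~\eqref{eq:robust} for the set $\Pi^*_i+e-f$. If $f=0$, we get $\Delta^i_e\le-\gamma/2<-\delta$, which gives~\eqref{eq:want}. Otherwise we get
\[
\Delta^i_f\ge\Delta^i_e+\gamma .
\]
Let $j$ be the other party to $f$. Then $f\notin\Pi_j^*$ and $\Delta^j_f\ge\Delta^i_f-1>\Delta^i_e$. By the choice of $(i,e)$, agent $j$ does not want $f$. Neither does $i$, so the holder of $f$ has a negative token. Its level is at least
\[
\min\{\Delta^i_f-\delta,\ \Delta^i_f-1+\delta\}=\Delta^i_f-\delta\ge\Delta^i_e+\gamma-\delta>\Delta^i_e+\delta .
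\]
This proves~\eqref{eq:want}.

Now take a positive token on $(i,e)$. If $e\notin\Pi^*_i$, we are done by~\eqref{eq:want}. Otherwise the other party $j$ holds $e$, and $e\notin\Pi_j^*$. The level of our token is $\Delta^i_e-\delta\le\Delta^j_e+1-\delta<\Delta^j_e+\delta$. If $j$ wants $e$, the last quantity is below $H(y)$ by~\eqref{eq:want}. If he does not, it is the level of a negative token.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
After $T(R)$ rounds, the state $y$ is tight and stays within $m$ of a stable state $z$. Call an integer vector $u\ge y$ a \emph{ceiling} of $y$ if $F(u)\le u$. By Claim~\ref{clm:F}, $z+m\one$ is a ceiling. By monotonicity, a ceiling of $y$ remains a ceiling after any move. So if we start at $y$ and make only raising moves, we stay below every ceiling and eventually stop at one. This is the least ceiling $U(y)$. It never increases along the run. Its mirror image $V(y)$ never decreases, and
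\[
z-m\one\le V(y)\le y\le U(y)\le z+m\one .
\]
Define the potential
\[
\Phi(y)=\sum_a\big(U(y)_a-V(y)_a\big)+(\text{number of tokens of }y).
\]
It is a non-increasing integer between $0$ and $4m^2+2m$. We show that it falls within any $2m$ rounds that begin at an unstable state. This gives at most $2m(4m^2+2m)\le12m^3$ further rounds. Efficiency then follows from Theorem~\ref{thm:stable}(i).

Suppose that $\Phi$ is constant during $2m$ such rounds. Then $U$, $V$ and the number of tokens are all constant. At the start there is a negative token of positive level, or a positive token of negative level. Indeed, if a positive token exists, this follows from Lemma~\ref{lem:sep}. If only negative tokens exist, it follows from the mirror image of that lemma. By symmetry, assume that $H>0$ at the start.

We claim that moving a negative token of level $H$ strictly increases $H$. Let such a move lead from $y$ to $y'=y-\one_a$. Since $U(y')=U(y)\ge y$, the raising moves from $y'$ to $U(y')$ include one that restores quote $a$ to $y_a$. By~\eqref{eq:level}, its token has level $H(y)$. Raising moves create no negative tokens, and by~\eqref{eq:level} they do not change the levels of those that survive. So $H$ is at most $H(y')$ when that move is made. Lemma~\ref{lem:sep} gives $H(y)<H(y')$, as claimed.

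No other move can lower $H$, because the number of tokens is constant. A highest negative token at the start of a round is moved during that round, and by then either $H$ has already risen or this move raises it. Thus $H$ never falls, and it rises in every round.

Let $H_0<H_1<\dots<H_{2m}$ be its values at the boundaries of the rounds. Let $a_k$ be a quote that carries a negative token of level $H_k$ at boundary $k$. There are only $2m$ quotes, so $a_k=a_\ell$ for some $k<\ell$. By~\eqref{eq:level}, this quote is higher at boundary $\ell$ than at boundary $k$. At some time in between, it was therefore raised by a positive token of level exactly $H_\ell$. At that time $H\le H_\ell$, which contradicts Lemma~\ref{lem:sep}.
\end{proof}

The condition $\gamma>\eps$ cannot be weakened. The following example uses the same chase around a cycle as the example in~\cite{AKLV}.

\begin{clm}\label{clm:ring}
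For every $g\in(0,\eps]$, there is a market with three agents and margin $g$ in which Mechanism~\ref{mech:main} can run for infinitely many rounds.
\end{clm}
\begin{proof}
We describe a general \emph{ring}, which we use again later. Take a closed walk of distinct trades $e_1,\dots,e_N$, where $e_k$ joins agents $i_k$ and $i_{k+1}$ and indices are cyclic. Fix a tight state with positive quotes in which $i_{k+1}$ holds $e_k$. Let $x_k\in\{0,1\}$ be the amount by which the quote of $i_k$ on $e_k$ has been raised from this state. Give $i_{k+1}$ a unit demand valuation on $\{e_k,e_{k+1}\}$. Choose its values above the prices, and so that he prefers $e_k$ by $g$ when $x_k=0$. Ties go to $e_{k+1}$. Then he wants $e_k$ if $x_k=0$, and $e_{k+1}$ if $x_k=1$. So his quote on $e_k$ is always on target, and \emph{the target of $x_{k+1}$ is $x_k$}.

For the claim, take a triangle in which $i_k$ sells $e_k$. Let all base quotes be $1$, and let the two values of each agent be $3+g$ and $3$. The efficient allocation gives $e_k$ to $i_{k+1}$. Reallocating all three items loses $3g$, and reallocating one or two loses at least $3+g$. So the margin is $g$. The moves $(1,0,0)\to(1,1,0)\to(0,1,0)$ rotate the vector $x$, and can be continued forever.
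\end{proof}

Such markets are exceptional. \emph{Perturb} a market by adding $\xi_e$ to the value that the buyer of $e$ assigns to every set containing $e$, for each $e$.

\begin{cor}\label{cor:smooth}
Let the $\xi_e$ be independent, with densities bounded by $\phi$.
\begin{enumerate}
\item[(i)] With probability at least $1-2m^2\phi\eps$, the conclusion of Theorem~\ref{thm:stop} holds in the perturbed market, for all starting states and all runs simultaneously.
\item[(ii)] With probability one there is $\eps_0>0$ such that, for every tick $\eps<\eps_0$, every run of Mechanism~\ref{mech:main} is finite. Here no assumption is made that rounds are completed.
\end{enumerate}
\end{cor}
\begin{proof}
(i) We use the isolation argument of~\cite{MVV}. Consider the best welfare when $e$ goes to its buyer, minus the best welfare when it goes to its seller. Given the other perturbations, this difference is infinite or is $\xi_e$ plus a constant. It lies in $[-m\eps,m\eps]$ with probability at most $2m\phi\eps$. If this happens for no $e$, then every $\Pi\neq\Pi^*$ loses more than $m\eps$, so $\gamma>\eps$.

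(ii) A \emph{submarket} is given by a set $E'\subseteq E$ and sets $Y_i\subseteq E_i\setminus E'$. Its trades are $E'$, and its valuations $X\mapsto\val_i(X\cup Y_i)$ satisfy~\eqref{eq:exchange}. There are finitely many submarkets. Almost surely, each one that has an allocation of finite welfare has a positive margin. Let $\eps_0$ be a positive lower bound on these margins, and let $\eps<\eps_0$.

Runs are bounded, so an infinite run contains a cycle of states. Let $E'$ be the set of trades whose quotes change on the cycle. As in Claim~\ref{clm:open}, these trades satisfy $s_e-b_e\in\{0,1\}$ throughout, so all revisions are by one tick. Each revision lowers one entry of $|\tau|$ by one and changes at most one other entry by one. On a cycle, that other entry must always increase. Hence $\tau_a$ is constant for every quote $a$ that is never revised.

It follows that each agent $i$ wants a constant set $Y_i$ outside $E'$, so the cycle is a run of the corresponding submarket. An unrevised quote on a trade of $E'$ has $\tau_a=0$, since its owner sometimes holds the item and sometimes does not. So repeating the cycle gives infinitely many rounds of the submarket.

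Work now in the submarket, and let $u$ and $v$ be the entrywise maximum and minimum of the states on the cycle. Each quote is on target at some moment when it is at its maximum, so $F(u)\ge u$. Likewise $F(v)\le v$. By Claim~\ref{clm:F}, the entries of $F(u)-F(v)$ sum to at most those of $u-v$. Hence $u$ is stable, and its allocation has finite welfare. The submarket therefore has margin above $\eps$. This contradicts Theorem~\ref{thm:stop}, whose proof also covers a single trade.
\end{proof}

In part (ii), $\eps_0$ may be very small, and we do not claim a polynomial number of steps.

\subsection{A Shrinking Tick}

Since our bounds hold from every starting state, they combine with $\eps$-scaling~\cite{Bertsekas}. Divide trading into \emph{days} $k=0,1,\dots$. Day $k$ runs Mechanism~\ref{mech:main} with tick $\eps_k=2^{-k}\eps_0$ for $K$ rounds, or until it stops. Quotes carry over to the next day.

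\begin{theorem}\label{thm:days}
Let $\eps_0\ge R/(4m)$. The following hold for all choices of the auctioneer and the agents under which the days are completed.
\begin{enumerate}
\item[(i)] If $K\ge T(4m)$, the quotes converge to a Walrasian price vector. They are within $20m\eps_k$ of it throughout day $k$.
\item[(ii)] If $K\ge T(4m)+12m^3$, every day with $\eps_k<\gamma$ ends in a stable state with the efficient allocation.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose day $k$ opens within $4m\eps_k$ of a Walrasian price vector, as day $0$ does. By Theorem~\ref{thm:prices}, it closes within $2m\eps_k=4m\eps_{k+1}$ of one. So this holds for every day, and (ii) follows from Theorem~\ref{thm:stop}. During day $k$ the state stays within $5m\eps_k$ of a stable state, so it varies by at most $10m\eps_k$. Summing over days gives convergence and the stated bound. The limit is Walrasian because the Walrasian price vectors form a closed set.
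\end{proof}

\begin{cor}
Suppose all finite values are integers in $[-W,W]$, where $W\ge1$. Charge the buyer of the $j$th trade a fee of $2^{-j}$ if it is executed. Start with all quotes zero, $\eps_0=W+1$ and $K=T(4m)+12m^3$. Then a day ends in a stable state that is efficient for the original market within $O(m^3(m+\log W))$ rounds.
\end{cor}
\begin{proof}
The fees total less than $1$, so an allocation that is efficient with fees is also efficient without them. With fees, distinct allocations of finite welfare differ in welfare by at least $2^{-m}$. So $\gamma\ge2^{-m}/m$, and $O(m+\log W)$ days suffice.

It remains to bound $R$. Under~\eqref{eq:exchange}, a set of finite value is optimal if no single addition, deletion or swap improves it~\cite[Chapter 6]{Murota}. So the prices supporting $\Pi^*$ are defined by inequalities $p_e-p_f\le c_{ef}$, with $e,f\in E\cup\{0\}$ and $|c_{ef}|\le2(W+1)$. Shortest path distances give a solution with $\|p\|\le2m(W+1)$. Hence $\eps_0\ge R/(4m)$.
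\end{proof}

\subsection{Random Recognition}

We return to a fixed tick and make no assumption on the margin.

\begin{mechanism}\label{mech:random}
(with tick $\eps>0$, parameter $\rho\in\{1/2,1\}$ and any starting state)
\begin{itemize}
\item \textbf{Activity Rule:} As in Mechanism~\ref{mech:main}.
\item \textbf{Recognition:} The auctioneer draws an active agent uniformly at random.
\item \textbf{Revision:} That agent sets each off-target quote to its target, independently with probability~$\rho$.
\end{itemize}
\end{mechanism}

For $\rho=1$ this is the dynamic of Lock et al.~\cite{Lock}, with the steps that change nothing omitted. We analyze it by tracking the sum of all quotes, as~\cite{AKLV} do for a single good.

\begin{theorem}\label{thm:random}
Suppose that $\rho=1/2$, or that $\rho=1$ and no two agents share more than one trade. Then Mechanism~\ref{mech:random} stops after an expected $O(nm(R/\eps)\log^2m+nm^5)$ steps.
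\end{theorem}
\begin{proof}
In each step, an off-target quote is revised with probability at least $1/(2n)$. So a round takes $O(n\log m)$ steps in expectation, given any history. After $T(R)$ rounds the state is tight. By Theorem~\ref{thm:prices}, the sum $S$ of all quotes then stays in an interval of length $4m^2$. There remain at most $2m$ periods with a constant positive number of tokens. We show that each has expected length $O(nm^4)$, including the step that ends it.

Within a period, $\sigma=\sum_a\tau_a$ is constant. The expected change of $S$ in a step is $\rho\sigma$ divided by the number of active agents. If $\sigma\ne0$, this has a fixed sign and size at least $1/(2n)$. By optional stopping, the expected length is at most $8nm^2$.

If $\sigma=0$, then $S$ is a bounded martingale until the period ends. Its squared increments therefore have expected sum at most $16m^4$. For $\rho=1/2$, each step has conditional variance at least $1/4$, and we are done. For $\rho=1$, call a state \emph{balanced} if every agent has equally many positive and negative tokens. A step from an unbalanced state has expected squared increment at least $1/n$. So the expected number of such steps is at most $16nm^4$. A step from a balanced state either ends the period or sends the agent's tokens to distinct neighbors, which makes the state unbalanced. The expected length is thus at most $32nm^4+1$.
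\end{proof}

With parallel trades, two opposite tokens can travel together, as was observed in~\cite{Finster}. A \emph{doubled cycle} consists of $\ell\ge2$ distinct agents in cyclic order and $2\ell$ distinct trades, two for each of the $\ell$ links of the cycle, in any directions. For $\ell=2$ it consists of four trades between two agents. Neither $3$-sparse networks nor networks without parallel trades contain one.

\begin{theorem}\label{thm:char}
Fix a network and let $\rho=1$. Mechanism~\ref{mech:random} stops almost surely for all fully substitutable valuations and all starting states if and only if the network has no doubled cycle.
\end{theorem}
\begin{proof}
Given a doubled cycle, walk around it twice, using each trade once. Build the ring of Claim~\ref{clm:ring} on this walk with $g=1/2$, so that each agent on it has a sum of two unit demand valuations. On all other trades, choose tight quotes and additive values that keep those quotes on target. Start with $x_1=\dots=x_\ell=1$ and $x_{\ell+1}=\dots=x_{2\ell}=0$. Only $x_1$ and $x_{\ell+1}$ are off target, and they belong to the same agent. His response rotates $x$ by one place. So the auction never stops.

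Now suppose there is no doubled cycle. By Claim~\ref{clm:open}, the process is a finite Markov chain. If it can fail to stop, it has a closed irreducible class of unstable states. On this class all states are tight and the number of tokens is constant. The expected change of $S$ has the same sign, possibly zero, at every state of the class. Considering a state where $S$ is extreme shows that $S$ is constant on the class. Hence all its states are balanced.

Consequently, the tokens that a response sends to any one neighbor sum to zero. Two agents share at most three trades, so a response sends each neighbor either nothing or one token of each sign. Join two agents if tokens ever pass between them in the class. Joined agents share at least two trades, so this graph is a forest with at least one edge. Let $i$ be a leaf, let $j$ be his neighbor, and let $J$ be the set of their common trades. All tokens of $i$ lie on $J$. The prices facing $i$ change exactly when $j$ sends him tokens, and this happens infinitely often.

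Consider one such event. It gives $i$ two more tokens. As $|J|\le3$ and the state was balanced, he had none before, and so he held his demand $X$. Agent $j$ takes an item $e\in X$, raising its price by one, and hands over an item $f\notin X$, lowering its price by one. Now $i$ holds $X-e+f$ and has one token of each sign. So his new demand $X'$ differs from $X-e+f$, but has the same size and agrees with it outside $J$. Since $|J|\le3$, the set $X'$ cannot both contain $f$ and omit $e$. Therefore the price of $X'$ has not fallen, and if $X'=X$ it has risen. In both cases the pair (utility, score) of $i$'s demand strictly decreases. This cannot happen infinitely often in a finite class.
\end{proof}

\section{Conclusions}\label{sec:conc}

When goods are substitutes, a two-sided exchange of bids and offers discovers Walrasian prices in polynomially many rounds, on every network and for every order of recognition. Any cycle that persists through the rounds takes place near equilibrium prices, and requires a near tie for the efficient allocation. Generic values or small fees remove such ties once the tick is small, and random timing resolves them.

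Three questions remain. Is the number of individual steps in Corollary~\ref{cor:smooth}(ii) polynomial in $m$ and $R/\eps$? Does Theorem~\ref{thm:prices} survive income effects, under which Lemma~\ref{lem:demand}(ii) can fail? And how much of it remains true for traders who look ahead?

\appendix
\section{Omitted Details of Sections~\ref{sec:prelim} and~\ref{sec:stable}}

\subsection{Proof of Lemma~\ref{lem:demand}}\label{app:demand}

\begin{proof}
The exchange in~\eqref{eq:exchange} preserves the total score of the two sets, and their total price under any one price vector.

(i) Let $X=D_i(p)$ and $Y=D_i(p+\theta\one_e)$, and suppose $X\ne Y$. The price change preserves the ranking among the sets that contain $e$, and among those that omit $e$. It favors the latter. So $X$ is the best set containing $e$, and $Y$ is the best set omitting $e$. Apply~\eqref{eq:exchange}. The set $Y+e-f$ contains $e$, the set $X-e+f$ omits it, and together they are at least as good as $X$ and $Y$. Hence $Y=X-e+f$.

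(ii) Let $X=D_i(p+\theta\one)$ and $Y=D_i(p)$, and suppose $e\in X\setminus Y$. Apply~\eqref{eq:exchange}. Since $|X-e+f|\le|X|$, the set $X-e+f$ at $p+\theta\one$ and the set $Y+e-f$ at $p$ are together at least as good as $X$ and $Y$ at these prices. But each is strictly worse, a contradiction.

(iii) Slightly lower $p$ on $X$ and raise it elsewhere, and do the same for $p^*$ and $X^*$. This leaves $B$ unchanged and makes $X=D_i(p)$ and $X^*=D_i(p^*)$. Move from $p^*$ to $p^*+\theta\one$, and then to $p$ one coordinate at a time. The first change adds no item to the demand, by (ii). Each later change raises a price in $B$ or lowers a price outside $B$. By (i), neither increases the number of demanded items in $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}\label{app:stable}

\begin{proof}
(i) Sum the inequalities $\val_i(\Pi_i')-\val_i(\Pi_i)\le p^i(\Pi'_i)-p^i(\Pi_i)$ over all agents. Each reallocated item contributes at most one to the right side, and the other items contribute nothing.

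The remaining parts use a common observation. Let $y$ be tight, let $p^*$ be any price vector, and suppose $b_e-p^*_e>m-1$ for some $e$. The $m-1$ intervals $[b_f-p^*_f,\ b_f-p^*_f+1]$ with $f\ne e$ cannot cover $(0,b_e-p_e^*)$. Pick an uncovered point $\theta$, and let $B=\{f:b_f-p^*_f>\theta\}$. Then $e\in B$. The two entries of $\tau$ on a trade sum to the number of parties who want its item, minus one. So Lemma~\ref{lem:demand}(iii) gives, for any sets $X_i^*$ optimal at $p^*$,
\begin{equation}\label{eq:gap}
\sum_{(i,f):\,f\in B}\tau_{i,f}(y)=\sum_i|D_i(p^i)\cap B|-|B|\le\sum_i|X^*_i\cap B|-|B| .
\end{equation}
If $p^*$ is Walrasian, we can choose the $X^*_i$ so that the right side is zero.

(ii) Let $p^*$ be Walrasian. Start with $b_e=s_e=\lfloor p^*_e\rfloor$, and make raising moves for as long as possible. Targets only rise, so a quote that has been raised never carries a negative token. Suppose a positive token lies on a trade $e$ with $b_e-p^*_e>m-1$. All quotes on $B$ have been raised, so the left side of~\eqref{eq:gap} is positive, a contradiction. A raising move sets a quote to $b_e+1$, so no quote on $e$ ever exceeds $p^*_e+m$. The process therefore ends, with no positive tokens.

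Now make lowering moves for as long as possible. No positive token appears. By the mirror image of~\eqref{eq:gap}, no negative token lies on a trade with $p^*_e-s_e>m-1$. So no quote on $e$ falls below $p^*_e-m$. The process ends in a stable state within $m$ of $p^*$.

(iii) Let $y$ be stable. Choose a Walrasian $p^*$ that minimizes $\sum_e|(b_e+s_e)/2-p^*_e|$. Suppose $b_e-p^*_e>m-1$ for some $e$, and take $\theta$ and $B$ as above. Obtain $p'$ from $p^*$ by adding a small $\eta>0$ on $B$. The same $\theta$ and $B$ serve for $p'$. Since $\tau(y)=0$, inequality~\eqref{eq:gap} gives $\sum_i|D_i(p')\cap B|\ge|B|$. Therefore
\[
L(p^*)\ge L(p')+\eta\Big(\sum_i|D_i(p')\cap B|-|B|\Big)\ge L(p').
\]
So $p'$ is Walrasian, and it has a smaller sum than $p^*$, a contradiction. Hence $b_e-p^*_e\le m-1$ for all $e$. By mirror symmetry, $p^*_e-s_e\le m-1$ for all $e$. Since $0\le s_e-b_e\le1$, we conclude that $\|y-p^*\|\le m$.
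\end{proof}

\end{document}
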